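# Wide lattice-free simplices from a geometric progression

Claude

*Autonomous unpublished manuscript*

## I. Introduction

An integral simplex is *lattice-free*, or *empty*, when its only integral points are its vertices. Such simplices occur in integer programming and in the study of terminal toric singularities [KL, MMM]. Their width is bounded in each dimension, and Kantor [Ka] showed that the bound grows at least linearly: for every $\beta<1/e$ and all large $d$, some lattice-free simplex of dimension $d$ has width greater than $\beta d$. We give a short proof of this, in the stronger form first obtained by Sebő [Se].

**Theorem.** *For every $d\ge 3$ there is a lattice-free simplex of dimension $d$ and width at least $d-2$.*

Like Kantor, we keep the standard simplex and adjoin to $\mathbb Z^d$ one point $y/p$, with $p$ prime. He finds $y$ by counting. We take for $y$ the powers of $-(d-2)$, and then every large prime works. The proof is in III.1. It consists of one addition of inequalities and the uniqueness of digit expansions, and it quotes no earlier result. It is compared with Sebő's proof in III.2.

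Part IV is a complement, not used for the Theorem. It shows that other choices of $y$ give width $(2-o(1))d$.

**Notations**

$e_1,\dots,e_d$: the standard basis of $\mathbb R^d$.

$\sigma_d=\{x\in\mathbb R^d: x_i\ge0,\ \sum x_i\le1\}$: the standard simplex. Its integral points are its vertices $0,e_1,\dots,e_d$.

$M^\star$: the set of linear forms taking integer values on a lattice $M$.

## II. Moving the lattice instead of the simplex

### II.1. Width with respect to a lattice

Let $M$ be a lattice of rank $d$ in $\mathbb R^d$.

**Definition 1.** A simplex $\sigma$ is *lattice-free for $M$* if $\sigma\cap M$ is its set of vertices.

**Definition 2.** For a polytope $P$ and a linear form $\xi$, let $w_\xi(P)$ be the length of the interval $\xi(P)$. The *width of $P$ for $M$* is the minimum of $w_\xi(P)$ over the non-zero $\xi\in M^\star$. For $M=\mathbb Z^d$ it is written $w(P)$.

Taking coordinates in a basis of $M$ turns $M$ into $\mathbb Z^d$ and preserves both notions. So it is enough to find a lattice for which $\sigma_d$ is lattice-free and wide.

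### II.2. Earlier results

Let $w(d)$ be the largest width of a lattice-free simplex of dimension $d$.

- In low dimension, $w(2)=w(3)=1$ [Wh] and $w(4)=4$ [HZ, IS].
- Kantor's bound $\liminf w(d)/d\ge 1/e$ rests on two counts of unsuitable lattices, the prime number theorem and Stirling's formula.
- Sebő [Se] proved $w(d)\ge d-2$ with the simplex whose vertices are $0$ and the cyclic shifts of $(1,d-2,0,\dots,0)$. This is the simplest earlier proof that I know, and the closest to the one below. It is generalized in [CS, Lemma 8.1].
- Doolittle, Katthän, Nill and Santos [DKNS] reached width about $1.1346\,d$, and asked for the limit of $w(d)/d$.
- A recent preprint of Wang and Xue [WX] gives the upper bound $2d$ for every convex body with no integral point in its interior.

## III. An explicit lattice (in every dimension)

### III.1. The construction

Let $d\ge3$ and $k=d-2$. Take any prime $p>k^d$, and put
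$$y=\bigl(1,\,-k,\,k^2,\,\dots,\,(-k)^{d-1}\bigr),\qquad M=\mathbb Z^d+\mathbb Z\,\frac yp .\tag{1}$$
The group $M$ lies between $\mathbb Z^d$ and $\frac1p\mathbb Z^d$, so it is a lattice.

**Lemma 1.** *The simplex $\sigma_d$ is lattice-free for $M$.*

*Proof.* Suppose that $x\in\sigma_d\cap M$ is not a vertex. Then $x\equiv ty/p \pmod{\mathbb Z^d}$ with $p\nmid t$. Since $p$ divides no $ty_i$, every $x_i$ is non-zero, hence positive. Since $ky_i+y_{i+1}=0$, each $kx_i+x_{i+1}$ is an integer, hence at least $1$. Adding, we reach the contradiction
$$d-1\ \le\ \sum_{i=1}^{d-1}(kx_i+x_{i+1})\ <\ (k+1)\sum_{i=1}^d x_i\ \le\ d-1 .\qquad\square$$

**Lemma 2.** *The width of $\sigma_d$ for $M$ is at least $k$.*

*Proof.* Let $\xi\in M^\star$ satisfy $w_\xi(\sigma_d)<k$. The integers $\xi_i=\xi(e_i)-\xi(0)$ then satisfy $|\xi_i|\le k-1$. Therefore
$$\xi(y)=\xi_1-\xi_2k+\dots+\xi_d(-k)^{d-1}$$
has absolute value at most $k^d-1<p$. It is a multiple of $p$, so it is zero. The first non-zero $\xi_i$, if there were one, would then be divisible by $k$, which is impossible. Hence $\xi=0$. $\square$

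The two lemmas prove the Theorem. Since $d-2\ge d/2>d/e$ for $d\ge4$, they give Kantor's statement with an explicit threshold.

**Corollary.** *For every $\beta<1/e$ and every $d\ge4$, there is a lattice-free simplex of dimension $d$ and width greater than $\beta d$.*

### III.2. Remarks

In the basis $y/p,e_2,\dots,e_d$ of $M$, the vertices of the simplex are
$$0,\quad e_2,\ \dots,\ e_d,\quad \bigl(p,\ k,\ -k^2,\ \dots,\ -(-k)^{d-1}\bigr).$$
Its volume is $p/d!$, so different primes give inequivalent simplices.

The use of lattices $\mathbb Z^d+\mathbb Z\,y/p$ for this problem comes from [Ka]. The integers $kx_i+x_{i+1}$, and the idea of adding them, come from [Se]. In the present coordinates, Sebő's lattice is defined by the integrality of these $d-1$ quantities and of one more, $kx_d+x_1$. This amounts to replacing $p$ in (1) by $k^d-(-1)^d$. Geometric progressions also generate the cyclotomic simplices of [DKNS], where they again close up into a cycle.

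The simplification is to leave the cycle open and let the denominator be any large prime. Sebő's proof is already short, but this change removes two arguments from it.

- *The boundary.* For the cyclic simplex, one must follow a vanishing barycentric coordinate along the cycle to exclude lattice points on the faces through the origin. Here no coordinate can vanish, because $p$ is prime.
- *The width.* For the cyclic simplex, one must minimize the spread of $0$ and the numbers $u_i+ku_{i+1}$ over all non-zero integral $u$. The direct estimate by a largest $|u_i|$ gives only $d-3$, as in [CS], and the last unit needs a further discussion. Here $d-2$ is read off from an expansion in base $-k$.

## IV. A complement (asymptotically)

The proof above used two properties of $y$: it satisfies enough linear relations to exclude lattice points with positive coordinates, and it satisfies no relation with small coefficients. Any simplex without interior integral points supplies such relations.

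**Proposition.** *Let $Q\subset\mathbb R^n$ be an $n$-simplex, with arbitrary real vertices, whose interior contains no integral point. Then*
$$\liminf_{d\to\infty}\frac{w(d)}d\ \ge\ \frac{w(Q)}{n+2}.$$

The blocks used below are those of the direct sums in [CS]. The choice of a point of large order on a subtorus is in the spirit of the infinite families of [MMM] and [BHHS].

### IV.1. Integral approximation

Dilate $Q$ about an interior point until it first meets $\mathbb Z^n$, and translate by an integral vector. We may thus assume $0\in Q$. Fix $c$ with $0<c<w(Q)$.

**Lemma 3.** *For every large integer $m$, the interior of $mQ$ contains $n+2$ integral points which generate the group $\mathbb Z^n$ and whose convex hull has width at least $mc$.*

*Proof.* Shrink $Q$ about an interior point to a simplex $Q'$ of width $c$. Choose rational points $q_1,\dots,q_{n+1}$ in the interior of $Q$, so close to the vertices that $Q'$ lies in the interior of their convex hull. Note that $q_1\neq0$. By the Hermite normal form, $\mathbb Z^n$ has a basis $f_1,\dots,f_n$ such that $q_j\in\mathbb Rf_1+\dots+\mathbb Rf_j$ for $j\le n$, and $f_1$ is a positive multiple of $q_1$.

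Let $\lfloor\cdot\rfloor$ round down the coordinates in this basis, and put
$$a_0=f_1,\qquad a_j=\lfloor mq_j\rfloor+f_{j+1}\quad(1\le j<n),\qquad a_j=\lfloor mq_j\rfloor\quad(j=n,\,n+1).$$
The vectors $a_0,\dots,a_{n-1}$ are unitriangular in the $f_j$, so they generate $\mathbb Z^n$. For $j\ge1$ we have $a_j/m\to q_j$. Hence, for large $m$, these points are interior to $Q$ and their convex hull contains $Q'$. Finally, for large $m$, the point $a_0/m$ lies on the half-open segment $(0,q_1]$, which is interior to $Q$. $\square$

### IV.2. Proof of the Proposition

Let $m=\lfloor d/(n+2)\rfloor$, with $d$ so large that Lemma 3 applies and $mc>1$. Split $\{1,\dots,d\}$ into $m$ blocks, each of size at least $n+2$. Assign to each index $i$ a point $b_i$ from Lemma 3, so that all $n+2$ points occur in every block. Define
$$A:\mathbb R^d\to(\mathbb R^n)^m,\qquad Ax=\Bigl(\sum_{i\in B}x_ib_i\Bigr)_{B\text{ a block}} .$$
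By Lemma 3, $A(\mathbb Z^d)=(\mathbb Z^n)^m$.

*Choice of the lattice.* Let $\xi$ be a non-zero integral form vanishing on $\ker A$. Then $\xi=u\circ A$, and $u=(u_B)$ is integral because $A(\mathbb Z^d)=(\mathbb Z^n)^m$. Some $u_B$ is non-zero, and $\xi(e_i)=u_B(b_i)$ for $i\in B$. Lemma 3 gives $w_\xi(\sigma_d)\ge mc$.

Thus no form in the finite set
$$F=\{\xi\in(\mathbb Z^d)^\star:\ 0<w_\xi(\sigma_d)<mc\}$$
vanishes on the rational subspace $\ker A$. A vector space over $\mathbb Q$ is not a finite union of proper subspaces, so some $y\in\mathbb Z^d\cap\ker A$ has $\xi(y)\ne0$ for all $\xi\in F$. Take a prime $p$ dividing none of these integers, and let $M=\mathbb Z^d+\mathbb Z\,y/p$.

*Width.* No form of $F$ belongs to $M^\star$, so $\sigma_d$ has width at least $mc$ for $M$.

*Lattice points.* The coordinate forms belong to $F$, so $p$ divides no $y_i$. Suppose that $x\in\sigma_d\cap M$ is not a vertex. As in Lemma 1, all $x_i$ are positive. Moreover $Ax$ is integral, because $Ay=0$. Some block $B$ has $0<s\le1/m$, where $s=\sum_{i\in B}x_i$. Then
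$$\sum_{i\in B}x_ib_i=(ms)\,q,\qquad\text{where } q=\sum_{i\in B}\frac{x_i}s\cdot\frac{b_i}m\ \text{ is interior to }Q.$$
Since $0\in Q$ and $0<ms\le1$, this integral point is interior to $Q$, a contradiction.

Hence $w(d)\ge c\lfloor d/(n+2)\rfloor$ for all large $d$. Letting $c$ tend to $w(Q)$ finishes the proof. $\square$

**Final Remark.** Mayrhofer, Schade and Weltge [MSW, Theorem 1] constructed $n$-simplices with real vertices, no interior integral point, and width $2n-O(\sqrt n)$. The Proposition therefore gives
$$\liminf_{d\to\infty}\frac{w(d)}d\ \ge\ 2 .$$
Granting the upper bound of [WX, Theorem 1.1], the limit asked for in [DKNS] equals $2$. It is already attained by lattices of prime index over $\mathbb Z^d$, the class that Kantor considered.
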